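\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dp}{D_{\mathrm{pole}}}
\newcommand{\Ds}{D_{\mathrm{sad}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\title[Sharp rates for statistics on maximal tori]{Arbitrary statistics and sharp rates of convergence for maximal tori in classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generating functions, finite groups of Lie type, maximal tori, Poisson approximation, total variation distance, saddle point method}

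\begin{document}

\begin{abstract}
We study statistics on the $F$-stable maximal tori of a linear, unitary, symplectic or orthogonal group of rank $n$ over $\mathbb{F}_q$. Fulman, Jim\'enez Rolland and Wilson computed the limiting average of each fixed polynomial statistic in types A, B and C. We extend their theorem to all classical types and to non-polynomial statistics. We then find the asymptotic size of the worst error among all $[0,1]$-valued statistics of the factors of dimension at most $b$, for every $1\le b\le n$ and uniformly in $q$. The answer has a phase transition. For $GL_n$ with $q$ fixed and $b\to\infty$, the error is asymptotic to $q^{-n}/(q-1)$ until $q^{b+1}/(q-1)$ reaches $n/(2e)$, and is of larger order beyond that point. The case $q=\infty$ gives the asymptotics, in the whole range, of the total variation distance between the short cycles of a random permutation and their Poisson limit.
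\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Church, Ellenberg and Farb \cite{CEF} in type A, and Jim\'enez Rolland and Wilson \cite{JW} in types B and C, showed that the average of a polynomial statistic over the $F$-stable maximal tori converges as the rank grows. Fulman, Jim\'enez Rolland and Wilson \cite{FJW} identified the limits, building on generating functions of Fulman \cite{F} and Chen \cite{Ch}. These theorems treat one fixed polynomial at a time. Here we allow any classical group, we drop the polynomial hypothesis, and we let the statistic and the field vary with the rank. Our main result, Theorem \ref{main}, is an asymptotic formula for the largest possible error.

\subsection{Maximal tori and their Poisson model}

We consider the groups $GL_n$ (type A), $GU_n$ (type U), $SO_{2n+1}$ and $Sp_{2n}$ (type B/C), and the connected groups $SO^{\epsilon}_{2n}$ with $\epsilon=\pm1$ (type D), over $\mathbb{F}_q$ with Frobenius morphism $F$.

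Each $F$-stable maximal torus $T$ has a \emph{cycle type}; see Carter \cite[Chapter 3]{Ca}. In types A and U it is the cycle type of an element of $S_n$. We write $X_r$ for the number of $r$-cycles and put $Y_r=0$. In types B/C and D it is the cycle type of a signed permutation of $n$ letters, with $X_r$ positive and $Y_r$ negative $r$-cycles. In type D it is subject to $(-1)^{\sum_r Y_r}=\epsilon$. An $r$-cycle corresponds to an $r$-dimensional factor of $T$. We write $\PP_n$ and $\E_n$ for probability and expectation when $T$ is chosen uniformly.

Each family has two parameters:
\[
\begin{array}{c|cccc}
 & \text{A} & \text{U} & \text{B/C} & \text{D}\\ \hline
t & 1/q & -1/q & 1/q^2 & 1/q^2\\
Q & q & q & q^2 & q
\end{array}
\]
Put $\theta_r=1/(1-t^r)$ and $(u;t)_n=\prod_{j=0}^{n-1}(1-ut^j)$.

\begin{definition}[\textbf{The Poisson model}]
Let $\PP$ and $\E$ refer to independent Poisson variables $X_r,Y_r$ with means $m_r^+,m_r^-$, where
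\[
m_r^+=\frac{\theta_r}{r},\quad m_r^-=0\quad\text{in types A and U},\qquad
m_r^{\pm}=\frac{1}{2r(1\mp q^{-r})}\quad\text{in types B/C and D}.
\]
\end{definition}

For a partition $\mu$ with $n_r(\mu)$ parts of size $r$, write $\binom{X}{\mu}=\prod_r\binom{X_r}{n_r(\mu)}$. A Poisson variable $Z$ of mean $m$ has $\E\binom Zk=m^k/k!$, so the main theorem of \cite{FJW} can be stated as follows.

\begin{theorem}[\textbf{Polynomial statistics} {\cite[Theorem 1.6]{FJW}}]\label{old}
In types A and B/C, for fixed $q$ and fixed partitions $\mu,\lambda$,
\[\lim_{n\to\infty}\E_n\binom X\mu\binom Y\lambda=\E\binom X\mu\binom Y\lambda .\]
\end{theorem}

\subsection{Asymptotic results for arbitrary statistics}

\begin{definition}[\textbf{Statistics of level $b$; the correction $\eta_nW$}]
A \emph{statistic of level $b$} is any function of $X_1,Y_1,\dots,X_b,Y_b$. Put
\[
M=\sum_{r=1}^b r(X_r+Y_r),\qquad A(u)=\sum_{r=1}^b\frac{\theta_ru^r}{r},
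\]
and define
\begin{align*}
\eta_n&=-\frac{t^{n+1}}{1-t}, & W&=t^{-M}e^{A(1)-A(1/t)} &&\text{in types A, U and B/C},\\
\eta_n&=\epsilon q^{-n}, & W&=(-1)^{Y_1+\dots+Y_b}q^{M} &&\text{in type D}.
\end{align*}
\end{definition}

\begin{theorem}[\textbf{Asymptotics for a fixed statistic}]\label{fixed}
In any classical type, fix $q$ and a statistic $f$ of level $b$.
\begin{itemize}
\item[(i)] If $f\geq0$ or $\E|f|<\infty$, then $\E_nf\to\E f$.
\item[(ii)] If $\E[|f|Q^M]<\infty$, then $\E_nf=\E f+\eta_n\big(\E[f\,(W-1)]+o(1)\big)$.
\end{itemize}
\end{theorem}

Polynomials satisfy the hypothesis of (ii), so this contains Theorem \ref{old}. The proof is in Section \ref{GF}.

\subsection{The rate of convergence}

We now let the statistic depend on $n$. For $1\le b\le n$ put $\nu=n/b$ and
\[
d(n,b)=\sup\big\{\,|\E_nf-\E f| \;:\; f\text{ has level }b,\ 0\le f\le1\,\big\}.
\]
This is the total variation distance between the two laws of $(X_r,Y_r)_{r\le b}$.

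\begin{definition}[\textbf{The pole term and the saddle term}]\label{terms}
When $\nu$ exceeds an absolute constant, there is a unique $w=xe^{i\phi_0}$ with
\begin{equation}\label{saddle}
\sum_{r=1}^b\theta_r(x^r-w^r)=n,\qquad x>1,\qquad \frac{\pi}{2b}\le\phi_0\le\frac{3\pi}{2b}
\end{equation}
(Lemma \ref{exists}). Set
\[
\Dp=\frac{|\eta_n|}{2}\,\E|W-1|,\qquad
\Ds=\sqrt{\frac{2}{\pi^3nb}}\;\frac{(t;t)_\infty}{|(w;t)_\infty|}\;\frac{e^{A(x)-\Re A(w)}}{x^n}.
\]
\end{definition}

We also allow $q=\infty$ in type A. This means that $t=0$, $Q=\infty$, and $\PP_n$ is the uniform measure on $S_n$; the pole term then never occurs. Let $\gamma$ be Euler's constant, let $p$ be the Dickman density ($e^{-\gamma}$ times Dickman's function), and let $\omega$ be Buchstab's function, with $\omega(v)=0$ for $v<1$.

\begin{theorem}[\textbf{The sharp rate of convergence}]\label{main}
In any classical type, let $n\to\infty$, and let $b$ and $q$ depend on $n$ in any way.
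\begin{itemize}
\item[(i)] If $Q^b=o(n)$, then $d(n,b)\sim\Dp$.
\item[(ii)] If $3\le b=o(n)$, then
\[ d(n,b)\sim \mathbf 1_{\{x>Q\}}\,\Dp+\Ds .\]
\item[(iii)] If $\nu\to\nu_0<\infty$, then $d(n,b)$ tends to the positive limit
\[\mathcal H(\nu_0)=\int_0^\infty\max\big(0,\,1-e^\gamma\omega(\nu_0-v)\big)\,p(v)\,dv .\]
\end{itemize}
\end{theorem}

For fixed finite $q$ these cases cover the whole range of $b$. The one remaining regime is $b\le2$ with $n=O(Q^b)$. There the formula has to be modified, and Proposition \ref{small} gives the answer. Part (iii) is proved in Section \ref{GF}, and parts (i) and (ii) in Section \ref{Rate}.

\subsection{A phase transition}

Fix a finite $q$ and put
\[\alpha=\frac{Q^{b+1}}{(Q-1)\,n}.\]
Let $\kappa=0$ in types A and B/C, and $\kappa=1$ in type D. In type U let $\kappa=2q/(q+1)$ for odd $b$ and $\kappa=2/(q+1)$ for even $b$. Let $\alpha_*$ be the unique root in $(0,\frac12)$ of $1+\log(2\alpha_*)=\kappa\alpha_*$. Thus $\alpha_*=1/(2e)$ in types A and B/C.

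\begin{cor}[\textbf{The threshold and the exponential rate}]\label{phase}
Fix a finite $q$, and let $n\to\infty$ with $1\le b=o(n)$.
\begin{itemize}
\item[(i)] If $\limsup\alpha/\alpha_*<1$, then $d(n,b)\sim\Dp$. If also $b\to\infty$, then in types A and B/C, in type U, and in type D respectively,
\[
d(n,b)\sim\frac{Q^{-n}}{Q-1},\qquad
d(n,b)\sim\frac{e^{A(q)-A(-q)}}{2(q+1)q^n},\qquad
d(n,b)\sim\frac{e^{A(q)-A(1)}}{2q^n}.
\]
\item[(ii)] If $\liminf\alpha/\alpha_*>1$, then $d(n,b)\sim\Ds$ and $Q^nd(n,b)\to\infty$.
\item[(iii)] In every case, $-\log d(n,b)\sim\min(n\log Q,\ \nu\log\nu)$.
\end{itemize}
\end{cor}

\subsection{Random permutations and earlier work}

Outside type D, the lengths of the cycles of $T$ form a logarithmic structure in the sense of Arratia, Barbour and Tavar\'e \cite{ABT}. For fixed $q$, the general theory then shows that $d(n,b)\to0$ exactly when $b=o(n)$. It does not give the rate, because the main term of the asymptotic formula of Arratia, Stark and Tavar\'e \cite{AST} vanishes when $\theta_r\to1$. The limit in Theorem \ref{main}(iii) is that of Stark \cite{S}; we include the short argument to cover type D and varying $q$. The new content of Theorem \ref{main} lies in (i) and (ii).

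More is known for uniform permutations. Arratia and Tavar\'e \cite{AT} proved the upper bound $d(n,b)\le\exp(-\nu\log\nu+O(\nu))$. Adapting work of Tenenbaum \cite{T} on integers, Manstavi\v cius and Petuchovas \cite{MP} proved
\[
d(n,b)=\mathcal H(\nu)\Big(1+O\big(b^{-1}\nu^{3/2}\log^2(\nu+1)\big)\Big)\qquad(b\ge\sqrt{n\log n}).
\]
This is an asymptotic formula when $b$ grows faster than $n^{3/5}(\log n)^{4/5}$, and it is the widest range that we know of; see also \cite[Section 1.5]{Go}. Petuchovas \cite[Chapter 1, Problem 3]{P} poses the problem of finding an asymptotic formula for all $b\le n$. The case $q=\infty$ of Theorem \ref{main} and Proposition \ref{small} solves it.

Our proofs start from the conditioning formula of \cite{AT} and from the generating functions of \cite{F,FJW}, whose extension to the other classical groups was anticipated in \cite{F}. For permutations, the residue at $u=1$ is separated from a contour integral in \cite[Chapter 3]{P}. The saddle points $w,\bar w$ are discrete relatives of those that govern the oscillation of Buchstab's function \cite{HT,T}.

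\section{Generating functions and the Poisson model}\label{GF}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implied constants do not depend on $n$, $b$ or $q$, except where these are declared fixed.

By Euler's identity \cite[Corollary 2.2]{An},
\[
H(u):=\frac1{(u;t)_\infty}=\exp\sum_{r\ge1}\frac{\theta_ru^r}{r}=\sum_{n\ge0}\frac{u^n}{(t;t)_n}\qquad(|u|<1).
\]
Write $e^{A(u)}=\sum a_mu^m$ and $G(u):=e^{-A(u)}H(u)=\sum g_ku^k$, with $g_k=0$ for $k<0$. Both series have nonnegative coefficients and constant term $1$, and their product is $H$. Since $|t|\le\frac12$, we have
\begin{equation}\label{basic}
\tfrac23\le\theta_r\le2,\quad|\theta_r-1|\le2^{1-r},\quad(t;t)_n\asymp1,\quad e^{A(1)}\asymp b,\quad 0\le a_m,g_m\ll1 .
\end{equation}

Define the \emph{weight} of a cycle type to be $\prod_r(m_r^+)^{X_r}(m_r^-)^{Y_r}/(X_r!\,Y_r!)$.

\begin{lemma}[\textbf{Enumerating tori by cycle type}]\label{count}
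Among the cycle types that occur in rank $n$, the number of $F$-stable maximal tori of a given cycle type is proportional to its weight.
\end{lemma}

\begin{proof}
By \cite[Section 3.3]{Ca}, the number of tori attached to an $F$-conjugacy class of the Weyl group is proportional to the size of that class divided by $|T^F|$. Here $|T^F|=\prod_r(q^r-(-1)^r)^{X_r}$ in type U, and $|T^F|=\prod_r(q^r-1)^{X_r}(q^r+1)^{Y_r}$ otherwise. The number of permutations of a given cycle type is proportional to $\prod_r(r^{X_r}X_r!)^{-1}$. For signed permutations it is proportional to $\prod_r((2r)^{X_r+Y_r}X_r!\,Y_r!)^{-1}$.
\end{proof}

\begin{lemma}[\textbf{The density}]\label{density}
Let $L=(t;t)_n\,e^{A(1)}g_{n-M}$. Put $L^*=L$ outside type D, and $L^*=L(1+\eta_nW)/(1+\eta_n)$ in type D. Then $\E_nf=\E[fL^*]$ for every $f$ of level $b$. In particular
\[d(n,b)=\tfrac12\E|L^*-1|=\E\max(0,1-L^*).\]
\end{lemma}

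\begin{proof}
Since $m_r^++m_r^-=\theta_r/r$, the cycle types of size $k$ with all cycles longer than $b$ have total weight $g_k$. In type D we also have $m_r^+-m_r^-=q^{-r}\theta_r/r$, so those with $(-1)^{\sum Y_r}=\epsilon'$ have total weight $\frac12(1+\epsilon'q^{-k})g_k$. The same computation with $b=0$ shows that the total weight in rank $n$ is $1/(t;t)_n$, or $\frac12(1+\epsilon q^{-n})/(t;t)_n$ in type D. Finally, the $\PP$-probability of a value of $(X_r,Y_r)_{r\le b}$ is $e^{-A(1)}$ times its weight. Now take $k=n-M$ and $\epsilon'=\epsilon(-1)^{Y_1+\dots+Y_b}$.
\end{proof}

In type D we shall use this in the form
\begin{equation}\label{typeD}
(1+\eta_n)(L^*-1)=(L-1)+\eta_n(LW-1).
\end{equation}

For $\rho\ge1$, let $\PP^\rho$ be the law with density $\rho^Me^{A(1)-A(\rho)}$ with respect to $\PP$. It multiplies the means of $X_r$ and $Y_r$ by $\rho^r$ for $r\le b$. Thus $\PP^\rho(M=m)=a_m\rho^me^{-A(\rho)}$, and under this law $M$ has mean $\rho A'(\rho)$ and variance at most $b\rho A'(\rho)$.

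\begin{lemma}[\textbf{Two facts about the tilted laws}]\label{tilt}\quad
\begin{itemize}
\item[(i)] $\max_m\PP^\rho(M=m)\ll\rho^b/b$.
\item[(ii)] For $t\neq0$, the density of $\PP^Q$ is $|W|/\E|W|$, and $\E|W-1|\asymp\E|W|\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $m\le b$ use \eqref{basic}. For $m>b$ use the recursion $m\PP^\rho(M=m)=\sum_{r\le b}\theta_r\rho^r\,\PP^\rho(M=m-r)$, whose right side is at most $2\rho^b$.

(ii) The variable $|W|$ is a constant multiple of $Q^M$. Also $W=W_1\cdots W_b$, where $W_r$ depends only on $X_r,Y_r$ and has mean $1$. So $\E|W|\ge1$, and $\E|W-1|\ge\E|W_1-1|$ by Jensen's inequality. Outside type D, $W_1=e^{-1/t}$ when $X_1=Y_1=0$. In type D, $|W_1|\ge2$ when $X_1+Y_1\ge1$. Hence $\E|W-1|\gg1$. This suffices, since $\E|W|$ and $\E|W-1|$ differ by at most $1$.
\end{proof}

\begin{lemma}[\textbf{Extracting the poles}]\label{poles}
Let $1<\rho<t^{-2}$ with $|t|\rho\ne1$. Put $\ell_n=(t;t)_n/(t;t)_\infty$ and
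\[
c_k=\frac1{2\pi}\int_{-\pi}^{\pi}G(\rho e^{i\phi})e^{-ik\phi}\,d\phi\quad(k\in\mathbb Z),\qquad
R=(t;t)_n\,e^{A(1)}\rho^{M-n}c_{n-M}.
\]
If $|t|\rho<1$, then $L-1=R+O(|t|^{n+1})$. If $|t|\rho>1$ and the type is not D, then
\[L-1=\ell_n\eta_n(W-1)+R+O(\eta_n^2).\]
Moreover, for any event $\mathcal E$,
\begin{equation}\label{ER}
\E[|R|;\mathcal E]=(t;t)_n\,\rho^{-n}e^{A(\rho)}\,\E^\rho[|c_{n-M}|;\mathcal E].
\end{equation}
\end{lemma}

\begin{proof}
For every $k\in\mathbb Z$, the residue theorem applied to $G(u)u^{-k-1}$ gives
\[
g_k=\frac{1}{(t;t)_\infty}\Big(e^{-A(1)}-\mathbf 1_{\{|t|\rho>1\}}\frac{t^{k+1}}{1-t}e^{-A(1/t)}\Big)+\rho^{-k}c_k .
\]
So $L=\ell_n+R$ in the first case, and $L=\ell_n(1+\eta_nW)+R$ in the second. Now use $\ell_n=H(t^{n+1})=1+t^{n+1}/(1-t)+O(|t|^{2n+2})$. Equation \eqref{ER} follows from the definition of $\PP^\rho$.
\end{proof}

We can now treat fixed statistics.

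\begin{proof}[Proof of Theorem \ref{fixed}]
Here $b$ and $q$ are fixed. Take $\rho=Q^{3/2}$, so that $|R|\ll\rho^{M-n}$. Lemma \ref{poles}, together with \eqref{typeD} in type D, shows that $(L^*-1)/\eta_n\to W-1$ pointwise, and that this quotient is $O(Q^M)$ when $M\le n$. The same bound holds when $M>n$, because then $L^*=0$. Dominated convergence gives (ii). The functions $L^*$ are uniformly bounded and tend to $1$, so (i) follows from dominated convergence and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $z\ge0$ we have
\[
\E e^{-zM/b}=\exp\Big(-\sum_{r\le b}\theta_r\frac{1-e^{-zr/b}}r\Big)\longrightarrow\exp\Big(-\int_0^1\frac{1-e^{-zy}}y\,dy\Big),
\]
which is the Laplace transform of $p$. So $M/b$ converges in law to a variable with density $p$. Since $\sum_{r\ge1}(\theta_r-1)/r=-\log(t;t)_\infty$, we also have $(t;t)_ne^{A(1)}\sim e^\gamma b$.

Let $k/b\to v\notin\{0,1\}$. If $v<1$, then eventually $g_k=0$. If $v>1$, each term of $g_k$ involves boundedly many factors $\theta_r=1+O(2^{-b})$. So $g_k$ is asymptotic to the proportion of permutations of $k$ letters with no cycle of length at most $b$, which is asymptotic to $\omega(v)/b$ (see \cite[Section 3.1]{P}). In type D the extra factor in $L^*$ tends to $1$ when $n-M\to\infty$. Thus $L^*\to e^\gamma\omega(v)$ whenever $(n-M)/b\to v\notin\{0,1\}$. The limit law has no atoms and $\max(0,1-L^*)$ is bounded, so the result follows from Lemma \ref{density}. The limit is at least $\int_{\nu_0}^\infty p>0$.
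\end{proof}

\section{Saddle points and the remainder term}\label{Saddle}

In this section we evaluate $\E|R|$ on a suitable circle. We write
\[\Lambda(v)=A(e^v),\qquad x=e^s,\qquad\xi=bs.\]
Terms $o(1)$ refer to $\xi\to\infty$ and are uniform in $b$ and $t$.

\subsection{Locating the saddle point}

\begin{lemma}[\textbf{Local behavior of $\Lambda$}]\label{local}
As $\xi\to\infty$, uniformly for $\zeta$ in a compact subset of $\mathbb C$,
\[
\Lambda'(s+\zeta/b)=\Lambda'(s)\,(e^\zeta+o(1)),\qquad\Lambda''(s+\zeta/b)=b\Lambda'(s)\,(e^\zeta+o(1)).
\]
Moreover $e^\xi/\xi\ll\Lambda'(s)/b\ll e^\xi$, and
\[
\sum_{r\le b/2}\theta_r\frac{x^r-1}{r}\le\xi e^{\xi/2},\qquad
A(x)-A(1)\sim\sum_{b/2<r\le b}\frac{\theta_rx^r}r\sim\frac{\Lambda'(s)}b .
\]
\end{lemma}

\begin{proof}
Give $r\in\{1,\dots,b\}$ the probability $\theta_rx^r/\Lambda'(s)$. Comparison with a geometric law shows that $b-r$ has mean at most $3/(x-1)\le3b/\xi$. So $r/b\to1$ in probability. Taking the means of $e^{\zeta r/b}$, of $(r/b)e^{\zeta r/b}$, and of $(b/r)\mathbf 1_{\{r>b/2\}}$ gives the first two formulas and the last equivalence. Next, $\frac23\int_0^be^{rs}dr\le\Lambda'(s)\le2be^\xi$. The inequality $(x^r-1)/r\le sx^r$ bounds the sum over $r\le b/2$, and the remaining equivalence follows.
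\end{proof}

\begin{lemma}[\textbf{Existence of the saddle point}]\label{exists}
For large $\nu$, equation \eqref{saddle} has exactly one solution. As $\nu\to\infty$, it satisfies
\[
b\phi_0\to\pi,\quad\Lambda'(s)\sim\frac n2,\quad\frac{e^\xi}\xi\ll\nu\ll e^\xi,\quad A(x)-A(1)\sim\frac\nu2,\quad A(x)-\Re A(w)\sim\nu .
\]
On $[\frac\pi{2b},\frac{3\pi}{2b}]$, the function $-\Re A(xe^{i\phi})$ increases up to $\phi_0$ and then decreases.
\end{lemma}

\begin{proof}
The equation reads $\Lambda'(s)-\Lambda'(s+i\phi_0)=n$. It forces $\nu\le4e^\xi$, so only large $\xi$ matter. By Lemma \ref{local}, the function $\Im\Lambda'(s+iy/b)/\Lambda'(s)$ converges to $\sin y$, together with its derivative in $y$. Hence $\Im\Lambda'(s+i\phi)$ has exactly one zero $\phi(s)$ in the interval. This zero is simple, it depends smoothly on $s$, and $b\phi(s)\to\pi$. Since $\Im\Lambda'(s+i\phi)$ is the derivative of $-\Re A(xe^{i\phi})$, the last claim follows.

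The function $\Lambda'(s+i\phi(s))$ is real. Its derivative $\Lambda''\cdot(1+i\phi'(s))$ therefore equals $|\Lambda''|^2/\Re\Lambda''$, which is negative. So $\Lambda'(s)-\Lambda'(s+i\phi(s))$ is strictly increasing, and it is asymptotic to $2\Lambda'(s)$. This gives existence, uniqueness, and $\Lambda'(s)\sim n/2$. Integrating the first formula of Lemma \ref{local} gives
\begin{equation}\label{cosine}
A(x)-\Re A(xe^{i\phi})=\frac\nu2\big(1-\cos b\phi+o(1)\big)\qquad(|\phi|\le2\pi/b).
\end{equation}
The other estimates follow from this and Lemma \ref{local}.
\end{proof}

From now on $x$, $s$, $\xi$ and $w$ refer to this solution, and $\sigma=\sqrt{nb/2}$. If $x>\frac32$ then $b\ll\xi$. Hence
\begin{equation}\label{dich}
\text{either }x\le\tfrac32\quad\text{or}\quad n=e^{O(\xi)}.
\end{equation}
The hypothesis $n=O(Q^b)$ is understood to hold when $Q=\infty$. Since $x^b\ll n$, it implies for large $n$ that
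\begin{equation}\label{xQ}
x\le Qe^{O(1/b)}\quad\text{and}\quad x\le Q^{3/2}.
\end{equation}

\begin{lemma}[\textbf{The size of $\Ds$}]\label{size}
Let $b\ge3$ and $\nu\to\infty$. Then $|H(w)|\le be^{O(\xi)}$, and
\[\Ds\le x^{-n}e^{A(x)-\Re A(w)+O(\xi)}=x^{-n}e^{(1+o(1))\nu}.\]
If $n=O(Q^b)$, both inequalities hold as equalities.
\end{lemma}

\begin{proof}
We have $H(w)=H(tw)/(1-w)$. From $x-1\le|1-w|\le x-1+\phi_0$ we get $b|1-w|=e^{O(\xi)}$. If $x\le\frac32$, then $|H(tw)|\asymp1$. In general every factor $|1-t^jw|$ is at least $\sin\phi_0\gg1/b$, and at most two of the numbers $|t^jw|$ lie in $(\frac12,2)$. So $|H(tw)|\ll b^2$, which is $e^{O(\xi)}$ when $x>\frac32$. If $n=O(Q^b)$, then $tw$ is bounded by \eqref{xQ}, so $|H(tw)|\gg1$. Finally $\sqrt{nb}=be^{O(\xi)}$.
\end{proof}

\subsection{The minor arcs}

Call $\phi\in[-\pi,\pi]$ \emph{major} if $\pi/2\le b|\phi|\le3\pi/2$, and \emph{minor} otherwise. The function $-\Re A(xe^{i\phi})$ has further peaks near $3\pi/b,5\pi/b,\dots$, whose heights agree to first order with the peak at $\phi_0$. The next lemma separates them. Put $K(u)=e^{-A(u)}/(1-u)$, so that $G(u)=K(u)H(tu)$.

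\begin{lemma}[\textbf{The first peak dominates}]\label{gap}
Let $\nu$ be large.
\begin{itemize}
\item[(i)] For all minor $\phi$, we have $|K(xe^{i\phi})|\le|K(w)|\exp(-e^{3\xi/5})$.
\item[(ii)] If $b\ge3$ and $1/b\le|\phi|\le\pi$, then $A(x)-\Re A(xe^{i\phi})\ge e^{3\xi/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\phi|\le2\pi/b$ we have $|1-xe^{i\phi}|\asymp x-1$. If such a $\phi$ is minor, then $\cos b\phi\ge0$, and (i) follows from \eqref{cosine}. This settles $b\le2$. Assume from now on that $b\ge3$ and $1/b\le|\phi|\le\pi$.

Write $A=A_0+A_1$, where $A_0$ collects the terms with $r\le b/2$. By Lemma \ref{local}, $A_0(xe^{i\phi})=A_0(e^{i\phi})+O(\xi e^{\xi/2})$. By \eqref{basic} and partial summation, $\Re A_0(e^{i\phi})=-\log|1-e^{i\phi}|+O(1)$. Also $1\le|1-xe^{i\phi}|/|1-e^{i\phi}|\le e^{O(\xi)}$. Therefore
\begin{equation}\label{logK}
\log|K(xe^{i\phi})|=-\Re A_1(xe^{i\phi})+O(\xi e^{\xi/2}).
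\end{equation}

Let $V=A_1(x)$, so that $V\gg e^\xi/\xi$. Let $J$ take the value $j$ with probability
\[\frac{\theta_{b-j}\,x^{b-j}}{(b-j)V}\asymp(1-x^{-1})x^{-j}\qquad(0\le j<b/2).\]
Then $A_1(xe^{i\phi})=Ve^{ib\phi}\psi(\phi)$, where $\psi(\phi)=\E e^{-i\phi J}$. Let $\Delta$ be the difference of two independent copies of $J$, and put
\[\Psi(\phi)=1-|\psi(\phi)|^2=\E(1-\cos\phi\Delta).\]

We compare $\Delta$ with the difference $\Delta_0$ of two independent variables having the geometric law $(1-x^{-1})x^{-j}$ on all $j\ge0$. With $\tau=x/(x-1)^2$, one has
\[
\E\cos\phi\Delta_0=\frac1{1+2\tau(1-\cos\phi)},\qquad\E(\Delta_0^4-\Delta_0^2)=24\tau^2 .
\]
Put $\delta=\tau/b^2$. Since $e^{-s}s^{-2}\le\tau\le s^{-2}$ and $b\ge3$,
\[e^{-\xi/3}\xi^{-2}\le\delta\le\xi^{-2},\qquad\text{so}\qquad V\delta\gg e^{2\xi/3}\xi^{-3}.\]
The geometric law gives mass at most $e^{-\xi/2}=o(\delta)$ to $j\ge b/2$. The comparison thus yields
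\begin{equation}\label{Psi}
\Psi(\phi)\asymp\min(1,\tau\phi^2)\qquad(1/b\le|\phi|\le\pi).
\end{equation}
In particular $A(x)-\Re A(xe^{i\phi})\ge V(1-|\psi(\phi)|)\gg V\delta$, which proves (ii).

For every integer $j$ we have $|1-\cos j\phi-j^2(1-\cos\phi)|\le(j^4-j^2)\phi^4$. Hence $\Psi(\phi)=(1-\cos\phi)\E\Delta^2+O(\tau^2\phi^4)$. Together with \eqref{Psi}, this shows for each fixed $C$ that
\begin{equation}\label{Psi2}
\Psi(\phi)\sim(1-\cos\phi)\,\E\Delta^2\qquad\big(1/b\le|\phi|\le\min(\pi,C/b)\big).
\end{equation}

Since $\E J\ll b/\xi$, we have $\psi=1+o(1)$ on the major arcs. So there is $\phi_1\sim\pi/b$ with $e^{ib\phi_1}\psi(\phi_1)=-|\psi(\phi_1)|$. We claim that
\[\Psi(\phi)\ge2\Psi(\phi_1)\qquad(2\pi/b\le|\phi|\le\pi).\]
For $|\phi|\ge C/b$ with $C$ a large constant, this follows from \eqref{Psi}. For the other $\phi$ it follows from \eqref{Psi2}, because
\[\frac{1-\cos(2\pi/b)}{1-\cos(\pi/b)}=4\cos^2\frac{\pi}{2b}\ge3 .\]
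The claim gives $|\psi(\phi_1)|-|\psi(\phi)|\ge\frac12\Psi(\phi_1)\gg\delta$. By \eqref{logK},
\[\log|K(xe^{i\phi_1})|-\log|K(xe^{i\phi})|\gg e^{2\xi/3}\xi^{-3}.\]
Finally $|K(xe^{i\phi_1})|\ll|K(w)|$ by the last claim of Lemma \ref{exists}. This proves (i).
\end{proof}

\subsection{The remainder term}

The circle $|u|=x$ may pass through the pole $1/t$, so we move it slightly. Set
\begin{equation}\label{rho}
\rho=xe^{1/n^2}\ \text{ if }x>Q,\qquad\rho=xe^{-1/n^2}\ \text{ if }x\le Q .
\end{equation}
Put $U=(M-\Lambda'(s))/\sigma$.

\begin{prop}[\textbf{The contribution of the saddle points}]\label{remainder}
Let $b\ge3$, $\nu\to\infty$ and $n=O(Q^b)$, and define $R$ using the radius \eqref{rho}. Then $\frac12\E|R|\sim\Ds$. Moreover $\E[|R|;\,|U|>h_n]=o(\Ds)$ whenever $h_n\to\infty$.
\end{prop}

\begin{proof}
Replacing $x$ by $\rho$ changes each of $n\log x$, $A(xe^{i\phi})$ and $\log|1-xe^{i\phi}|$ by $O(1/n)$. By \eqref{xQ} we have $t^2\rho\le\frac34$, and in type D also $|t|\rho\le\frac34$. So $|H(tu)|\asymp|1-tu|^{-1}$ on $|u|=\rho$. By \eqref{rho} and \eqref{dich}, this is at most $e^{O(\xi)}$. We estimate $\E^\rho|c_{n-M}|$ in three steps.

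\emph{Step 1: the major arcs.} In the sector of major angles, between the radii $x$ and $\rho$,
\[\Big|\frac{uH'(u)}{H(u)}\Big|\le\sum_{j\ge0}\Big|\frac{t^ju}{1-t^ju}\Big|\le\frac{2}{|\sin\phi|}+O(1)\ll b .\]
Let $k_0=-\Lambda'(s+i\phi_0)=n-\Lambda'(s)$, and write $\phi=\phi_0+y/\sigma$ on the upper major arc. By Lemma \ref{local}, $\Lambda''(s+i\phi)=\sigma^2(e^{ib\phi}+o(1))$. Since $b/\sigma\to0$, Taylor's theorem gives, for each fixed $y$,
\[\frac{G(\rho e^{i\phi})}{G(w)}\,e^{-ik_0y/\sigma}\longrightarrow e^{-y^2/2}.\]
The function $-\Re A(xe^{i\phi})$ has second derivative at most $-\sigma^2/2$ for $|b\phi-\pi|\le\pi/4$, and it is monotone on each side of $\phi_0$. So the left side is $O(e^{-cy^2})$ on the whole arc, for a constant $c>0$. The convergence therefore holds in $L^1$, and the Fourier transforms converge uniformly. The lower arc contributes the complex conjugate. Thus, uniformly in $k\in\mathbb Z$, the major arcs contribute to $c_k$ the amount
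\begin{equation}\label{major}
\frac{2|G(w)|}{\sqrt{2\pi}\,\sigma}\Big(\cos\big(\arg G(w)-k\phi_0\big)\,e^{-(k-k_0)^2/(2\sigma^2)}+o(1)\Big).
\end{equation}
For $k=n-M$ the Gaussian factor is $e^{-U^2/2}$.

\emph{Step 2: the minor arcs.} Let $c_k'$ be their contribution to $c_k$. We show that
\begin{equation}\label{minor}
\E^\rho|c'_{n-M}|=o(|G(w)|/\sigma).
\end{equation}
By Lemma \ref{gap}(i), on the minor arcs we have $|G|\le\Gamma:=|G(w)|\exp(-e^{\xi/2})$. If $x>\frac32$, then $\sigma=e^{O(\xi)}$ and \eqref{minor} follows at once.

Suppose that $x\le\frac32$. Away from the positive real axis,
\[
G(u)=\exp\Big(\int_0^u\frac{v^b}{1-v}\,dv+\sum_{r>b}\frac{(\theta_r-1)u^r}{r}\Big).
\]
Integrating along the ray shows that the exponent is $O(e^\xi/(b|\phi|))$ at $u=\rho e^{i\phi}$. Lemmas \ref{exists} and \ref{size} give $|G(w)|=e^{(1/2+o(1))\nu}$, so $\Gamma\ge1$. Hence $|G-1|\ll\Gamma\min(1,e^\xi/(b|\phi|))$ on the minor arcs. The major arcs have length $O(1/b)$. Parseval's identity for $G\mathbf 1_{\mathrm{minor}}-1$ now gives
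\[\sum_k\big|c_k'-\mathbf 1_{\{k=0\}}\big|^2\ll\Gamma^2e^\xi/b .\]
By Cauchy--Schwarz and Lemma \ref{tilt}(i), $\E^\rho|c'_{n-M}|\ll\Gamma e^\xi/b$. Since $\sigma/b=e^{O(\xi)}$, this proves \eqref{minor}.

\emph{Step 3: averaging the cosine.} We claim that under $\PP^\rho$ the pair $(U,\,M\phi_0\bmod2\pi)$ converges in law to a standard normal variable together with an independent uniform angle. We have
\[\E^\rho e^{i\phi M}=(1+o(1))\exp\big(\Lambda(s+i\phi)-\Lambda(s)\big).\]
Taking $\phi=y/\sigma$ and using Lemma \ref{local} shows that $U$ is asymptotically normal. It remains to show that this expression tends to $0$ at $\phi=j\phi_0+y/\sigma$, for each real $y$ and each integer $j\neq0$.

Passing to a subsequence, we may assume that $b\to\infty$ or that $b$ is constant. We have $b\phi=j\pi+o(1)$. So Lemma \ref{gap}(ii) applies to $\phi$ reduced modulo $2\pi$, unless $b$ is constant and $2b$ divides $j$. In that case $x\to\infty$ and $\sigma\asymp x^{b/2}$. The equation $\sum_r\theta_rx^r\sin r\phi_0=0$, together with $\sin((b-1)\phi_0)\to\sin(\pi/b)\neq0$, gives $|\phi_0-\pi/b|\asymp1/x$. Since $b\ge3$, the distance from $\phi$ to $2\pi\mathbb Z$ is then of order $1/x$. Hence
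\[A(x)-\Re A(xe^{i\phi})\gg x^b(1-\cos b\phi)\gg x^{b-2}\to\infty .\]
This proves the claim. The same proof applies if a deterministic angle depending on $n$ is added to $M\phi_0$. It follows that
\begin{equation}\label{average}
\E^\rho\Big[\big|\cos\big(\arg G(w)-(n-M)\phi_0\big)\big|\,e^{-U^2/2}\Big]\longrightarrow\frac2\pi\cdot\frac1{\sqrt2}.
\end{equation}

Equations \eqref{major}, \eqref{minor} and \eqref{average} give $\E^\rho|c_{n-M}|\sim2|G(w)|/(\pi^{3/2}\sigma)$. By \eqref{ER} this says that $\frac12\E|R|\sim\Ds$. On the event $|U|>h_n$ the Gaussian factor in \eqref{major} is $o(1)$, which gives the second assertion.
\end{proof}

\section{The total variation distance for maximal tori}\label{Rate}

We now combine the two contributions. The first lemma lets us treat type D together with the other types.

\begin{lemma}[\textbf{Reduction to two terms}]\label{two}
Let $n\to\infty$, with $Q<\rho<Q^2$ and $QA'(Q)\le(\frac12+o(1))n$. Then
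\[d(n,b)=\tfrac12\E\big|\eta_n(W-1)+R\big|+o\big(\Dp+\E|R|\big).\]
\end{lemma}

\begin{proof}
By Lemma \ref{tilt}(ii), $\Dp\asymp|\eta_n|\E|W|\ge|\eta_n|$. Outside type D the claim therefore follows from Lemma \ref{poles}. In type D we have $L-1=R+O(\eta_n^2)$, and \eqref{typeD} becomes
\[(1+\eta_n)(L^*-1)=\eta_n(W-1)+R+\eta_nW(L-1)+O(\eta_n^2).\]
We must bound the third term. On $M\le3n/4$ it is at most $q^{-n/4}|L-1|$ in absolute value, which is negligible. On $M>3n/4$ we use $|L-1|\ll b$ and Chebyshev's inequality. The contribution is
\[\ll b\,|\eta_n|\,\E|W|\;\PP^Q(M>3n/4)\ll\Dp\,b^2/n .\]
This is $o(\Dp)$, because the hypothesis forces $2^b\ll n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
It suffices to show that every subsequence has a further subsequence along which the formula holds. So we may assume that we are in one of the following cases.

\emph{Case 1: $Q^b=o(n)$.} Here $b\ll\log n$ and $\Dp\gg Q^{-n-1}\ge Q^{-n}/n$. Take $\rho=Qe^{1/(2b)}$. On this circle $|H|\ll b$, and $A(\rho)\ll Q^b/b=o(\nu)$. By \eqref{ER},
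\[\E|R|\ll b\,\rho^{-n}e^{2A(\rho)}=Q^{-n}e^{-\nu/2+o(\nu)}=o(\Dp).\]
Lemma \ref{two} gives (i). Next, $\Lambda'(\log Q+2/b)\ll Q^b=o(n)$, so $x>Qe^{2/b}$. For $b\ge3$, Lemma \ref{size} gives $\Ds\le Q^{-n}e^{-\nu+o(\nu)}=o(\Dp)$. So (ii) holds as well.

In the remaining cases $b\ge3$ and $n=O(Q^b)$, and we use the radius \eqref{rho}.

\emph{Case 2: $x\le Q$.} By Lemma \ref{size}, $Q^{-n}\le x^{-n}=o(\Ds)$. So $\frac12\E|L-1|\sim\Ds$ by Lemma \ref{poles} and Proposition \ref{remainder}. This finishes the case outside type D. In type D, by \eqref{typeD} it remains to bound $\E|\eta_nLW|$. By \eqref{basic} and Lemma \ref{tilt}(i),
\[
\E|\eta_nLW|=(t;t)_n\sum_{k=0}^ng_k\,q^{-k}a_{n-k}\ll x^{-n}e^{A(x)-A(1)+\xi}\sum_{k=0}^n(x/q)^k .
\]
The last sum is $e^{O(\xi)}$ by \eqref{dich}. So the whole expression is at most $x^{-n}e^{(1/2+o(1))\nu}=o(\Ds)$.

Now let $x>Q$. Then $QA'(Q)\le\Lambda'(s)\sim n/2$, so Lemma \ref{two} applies. Put $h=\sigma\log(x/Q)$.

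\emph{Case 3: $x>Q$ and $h\to\infty$.} We show that the two terms are concentrated on disjoint events. By \eqref{xQ} and Lemma \ref{local}, $\Lambda''\asymp\sigma^2$ on $[\log Q,s]$. Hence $\Lambda'(s)-\Lambda'(\log Q)\gg h\sigma$. Let $\mathcal E$ be the event that $M$ lies below the midpoint of $\Lambda'(\log Q)$ and $\Lambda'(s)$. By Proposition \ref{remainder}, $\E[|R|;\mathcal E]=o(\Ds)$. Under both $\PP$ and $\PP^Q$, the variable $M$ has mean at most $\Lambda'(\log Q)$ and variance $O(\sigma^2)$. By Chebyshev's inequality and Lemma \ref{tilt}(ii),
\[
\E\big[|\eta_n(W-1)|;\mathcal E^c\big]\le|\eta_n|\big(\E|W|\,\PP^Q(\mathcal E^c)+\PP(\mathcal E^c)\big)=o(\Dp).
\]
Therefore $\frac12\E|\eta_n(W-1)+R|\sim\Dp+\Ds$.

\emph{Case 4: $x>Q$ and $h=O(1)$.} It is enough to show that $\Dp=o(\Ds)$. We have $n\log(x/Q)\ll\sqrt\nu\ll e^{\xi/2}$, and $|A(\pm x)-A(\pm Q)|\le n\log(x/Q)$. Outside type D, $\E|W|=e^{A(Q)-A(\pm Q)}$, where the sign is that of $t$. So
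\[\Dp\le x^{-n}\exp\big(A(x)-A(\pm x)+O(e^{\xi/2})\big).\]
The angles $0$ and $\pi$ are minor and $x>2$, so Lemma \ref{gap}(i) gives $-A(\pm x)\le-\Re A(w)-e^{3\xi/5}+O(1)$. In type D, $\E|W|=e^{A(q)-A(1)}$, so $\Dp\le x^{-n}e^{(1/2+o(1))\nu}$. In either case Lemma \ref{size} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{phase}]
We may assume that $b$ has constant parity and that $\alpha\to a\in[0,\infty]$. If $a=0$, Theorem \ref{main}(i) applies. Otherwise $b\to\infty$, $n=O(Q^b)$, and $\Lambda'(\log Q)\sim\alpha n$. If $a>\frac12$, then $x<Q$, so $d(n,b)\sim\Ds\ge Q^{-n}e^{(1+o(1))\nu}$.

Let $0<a\le\frac12$. By Lemma \ref{local}, $b\log(Q/x)\to\log(2a)$. So Lemma \ref{size} gives
\[\log(Q^n\Ds)=(1+\log(2a)+o(1))\,\nu .\]
The quantity $\log\E|W|$ is $0$ in types A and B/C, is $A(q)-A(1)$ in type D, and is $A(q)-A(-q)$ in type U. Summing the geometric series of leading terms gives
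\[\log(Q^n\Dp)=(\kappa a+o(1))\,\nu .\]
The function $1+\log(2a)-\kappa a$ increases on $(0,\frac12]$ and changes sign at $\alpha_*$. This proves (ii) and the first claim of (i).

Now let $b\to\infty$. In types U and D we have $\E|W|\to\infty$, so $\E|W-1|\sim\E|W|$. In types A and B/C, $\frac12\E|W-1|$ is the total variation distance between $\PP$ and $\PP^Q$. It tends to $1$, as the event $X_b=Y_b=0$ shows. This completes (i).

For (iii), note that $n\log x=\nu\xi\sim\nu\log\nu$. If $a>0$, the estimates above give $-\log d(n,b)=n\log\min(x,Q)+O(\nu)$, with $\nu=o(n)$. If $a=0$, then $x>Q$ and $0\le\log\E|W|\le2A(Q)=o(\nu)$, so $-\log d(n,b)\sim n\log Q$.
\end{proof}

\subsection{Statistics of level one and two over large fields}

\begin{prop}[\textbf{The remaining regime}]\label{small}
Let $n\to\infty$ with $b\in\{1,2\}$ and $n=O(Q^b)$. Unless $b=1$ and the type is U,
\[d(n,b)\sim\mathbf 1_{\{x>Q\}}\,\Dp+\vartheta\,\Ds .\]
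Here $\vartheta=\pi/4$ for $b=1$. For $b=2$, with $\beta=\arg G(w)+(\phi_0-\frac\pi2)\,wA'(w)$,
\[
\vartheta=\frac{\sqrt\pi}4\int_{-\infty}^{\infty}\Big(\big|\cos(\beta+y/\sqrt2)\big|+\big|\sin(\beta+y/\sqrt2)\big|\Big)e^{-y^2}\,dy .
\]
In type U,
\[d(n,1)\sim\frac1{2q^{n+1}}\sum_{j=0}^{n+1}\frac{(2\theta_1q)^j}{j!}.\]
\end{prop}

\begin{proof}
The hypothesis forces $t\to0$. Lemma \ref{gap}(i) holds for all $b$. Apart from it, Lemma \ref{size}, Proposition \ref{remainder} and Cases 2--4 used $b\ge3$ in only two places: in Step 3, and in the bound $|\sin\phi|\gg1/b$ for major $\phi$.

For $b=2$ that bound still holds, so only Step 3 changes. We have $\cos\phi_0=-\theta_1/(2\theta_2x)$ and $\sigma\sim\sqrt2\,x$. Hence $\sigma(\phi_0-\frac\pi2)\to1/\sqrt2$, and
\[\arg G(w)-(n-M)\phi_0=\beta-(n-M)\tfrac\pi2+\big(1/\sqrt2+o(1)\big)U .\]
At $\phi=\pi+y/\sigma$ we have $A(x)-\Re A(xe^{i\phi})\gg x\to\infty$. So the parity of $M$ is asymptotically uniform and independent of $U$. The left side of \eqref{average} is therefore $\vartheta\sqrt2/\pi+o(1)$. Since $\vartheta\asymp1$, the rest of the proof is unchanged.

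For $b=1$ and $t\ge0$ we have $w=-x$, and the major angles form a single arc, on which $\Re u\le0$. There $|1-t^ju|\ge\max(1,|t^ju|)$, which replaces the bound on $\sin\phi$. As there is only one saddle point, the factor $2\cos(\arg G(w)-k\phi_0)$ in \eqref{major} becomes $\pm1$. Its mean modulus is $1$ instead of $4/\pi$, so $\vartheta=\pi/4$.

Finally let $b=1$ in type U, and write $\theta=\theta_1$. Euler's identity gives $(1-u)G(u)=\sum_k(-1)^kf_ku^k$, where uniformly in $k$,
\[
f_k=\sum_{j=0}^k\frac{\theta^{k-j}q^{-j}}{(k-j)!\,(t;t)_j}\sim\bar f_k:=[u^k]\frac{e^{\theta u}}{1-u/q}.
\]
Let $g_\infty=\sum_k(-1)^kf_k=e^{-\theta}/(t;t)_\infty$. Since $\bar f_{k+1}\le(\frac1q+\frac1{k+1})\bar f_k$, we have $|g_k-g_\infty|\sim\bar f_{k+1}$ as $k,q\to\infty$. By Lemma \ref{density},
\[2d(n,1)=(t;t)_n\sum_{m\ge0}\frac{\theta^m}{m!}\,|g_{n-m}-g_\infty|+O(q^{-n-1}).\]
We compare this with
\[
S=\sum_{m=0}^{n+1}\frac{\theta^m}{m!}\,\bar f_{n+1-m}=[u^{n+1}]\frac{e^{2\theta u}}{1-u/q}=q^{-n-1}\sum_{j=0}^{n+1}\frac{(2\theta q)^j}{j!}.
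\]
We have $S\ge2\theta q^{-n}$, so the error term is $o(S)$. We also have $S\ge(2\theta)^{n+1}/(n+1)!$. So for each fixed $C$, the terms with $m\ge n-C$ contribute $o(S)$ to both sums over $m$. Letting $C\to\infty$ gives $2d(n,1)\sim S$.
\end{proof}

\subsection{Examples}

\begin{example}[\textbf{Tori with no rational eigenvector}]
In type A take $b=1$ and let $f$ be the indicator of $X_1=0$, which is not a polynomial. On this event $W=e^{-q}$. Theorem \ref{fixed}(ii) gives
\[\PP_n(X_1=0)=e^{-q/(q-1)}\Big(1+\frac{1-e^{-q}+o(1)}{(q-1)\,q^{n}}\Big).\]
\end{example}

\begin{example}[\textbf{$GL_n$ over $\mathbb F_2$}]
Fix $c>0$ and let $b\to\infty$. If $b\le\log_2(n/(4e))-c$, then $d(n,b)\sim2^{-n}$. If $b\ge\log_2(n/(4e))+c$, then $2^nd(n,b)\to\infty$.
\end{example}

\begin{example}[\textbf{Uniform permutations}]
Let $3\le b=o(n)$, and let $w=xe^{i\phi_0}$ solve $\sum_{r\le b}(x^r-w^r)=n$ as in \eqref{saddle}. Then
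\[
d(n,b)\sim\sqrt{\frac2{\pi^3nb}}\;\frac{1}{x^n\,|1-w|}\exp\sum_{r=1}^b\frac{x^r(1-\cos r\phi_0)}{r}.
\]
For $b=1$ we have $w=-n/2$, and Proposition \ref{small} with Stirling's formula recovers the classical rate $d(n,1)\sim2^n/(n+1)!$ for the number of fixed points.
\end{example}

\end{document}
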